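\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vR}{\mathcal{R}}
\newcommand{\vD}{\mathcal{D}}
\newcommand{\vE}{\mathcal{E}}
\newcommand{\vM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vi}{\mathrm{i}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
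\newenvironment{vproof}[1]{\begin{proof}[\normalfont\bfseries Proof#1]}{\end{proof}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step~#1.}}

\title{\sc The Sharp Penetration Depth for some Stationary Schr\"odinger Equations with a Singular Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solutions of $-\Delta u+a|u|^{m-1}u+bu=0$, with $0\le m<1$ and complex $a,b$, may vanish on open sets. We determine how far a solution bounded by $M$ can penetrate into a region without sources. In the whole range of coefficients considered by B\'egout and D\'iaz, this depth is comparable to $\int_0^M\big(s\Re\sqrt{as^{m-1}+b}\big)^{-1}ds$. For $b\ge0$ the constants depend only on $m$ and on the dimension, even when the absorption degenerates. For arbitrary $(a,b)\in\C^2$, the depth is finite if and only if the segment $[a,a+bM^{1-m}]$ misses $(-\infty,0]$. We also find the optimal dependence of the localization radius on the energy. The main tool is a Morawetz estimate whose convex multiplier is adapted to the set where the solution is large.
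\end{abstract}

\tableofcontents

\section{Introduction}

We study the support of the solutions of the stationary Schr\"odinger equation
\begin{gather}\label{snls}
-\Delta u+a|u|^{m-1}u+bu=F(x),\quad\text{in }\Omega\subseteq\R^N,
\end{gather}
where $0\le m<1$ and $(a,b)\in\C^2$. For real $b$, the function $\varphi(t,x)=u(x)\e^{\vi bt}$ is a standing wave of
\[
\vi\varphi_t+\Delta\varphi=a|\varphi|^{m-1}\varphi-F\e^{\vi bt}.
\]
The nonlinearity is not Lipschitz at the origin, and this allows $u$ to vanish identically away from $\supp F$. We want to know for which coefficients this happens, and at what distance.

For $a>0$ and $b\ge0$, comparison with one-dimensional solutions shows that a solution bounded by $M$ dies out within a distance of order $\int_0^MG(s)^{-1/2}ds$, where $G'(s)=as^m+bs$ and $G(0)=0$ (see B\'enilan, Brezis and Crandall~\cite{BBC}, V\'azquez~\cite{Vaz} and D\'iaz~\cite{Diaz}). For general complex coefficients there is no comparison principle. B\'egout and D\'iaz~\cite[Theorem~2.1]{BD12} adapted the energy method of Antontsev, D\'iaz and Shmarev~\cite{ADS} to prove localization for $0<m<1$, provided that
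\begin{gather}\label{ab}
[a,b]\subset\A,\qquad\text{or}\qquad a\in\A\ \text{ and }\ b=0,
\end{gather}
where $\A=\C\setminus(-\infty,0]$ and $[a,b]$ denotes a segment. (The equation of~\cite{BD12} is \eqref{snls} multiplied by $\vi$.) They refined the method in~\cite{BD14}. In~\cite{BD25} they treated $m=0$, together with nonnegative potentials and small sources without compact support. These works keep hypothesis~\eqref{ab} and the same form of the localization radius, which grows like a power of the energy. In the opposite direction, Soave and Weth~\cite{SW} and R\"uland~\cite{Rul} proved unique continuation for real solutions when $a<0$.

Here we find the order of the penetration depth under~\eqref{ab}, as a function of the amplitude and of the coefficients, and we identify all the $(a,b,M)$ for which it is finite. The delicate case is that of a weak absorption, such as $a=-1+\vi\eps$. A solution then travels over about $1/\eps$ wavelengths and might focus on its way, and the energy identity gives the depth only up to a factor $\log(1/\eps)$ (Lemma~\ref{lembdd}). We remove this factor by showing that the nonlinearity creates a pressure, which prevents the energy from concentrating. For this we use a Morawetz identity~\cite{Mor} with a multiplier that depends on the solution. The idea of testing a positive stress tensor against an optimal transport map is due to Serre~\cite{Ser}; see Gennaioli and Rindler~\cite{GR} for related non-concentration results. Our tensor is positive only up to an integrable error, so the multiplier must also have a bounded Hessian. We obtain this from the divisible sandpile dynamics of Levine and Peres~\cite{LP}.

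Two particular cases of Theorems~\ref{thmmain} and~\ref{thmcomp} below give an idea of the results.

\begin{thm}\label{thmA}
Let $0\le m<1$. There exists $C=C(N,m)$ with the following property. Let $a\in\A$, $b>0$, $M>0$, and set
\[
r=\frac{\min\{M^{1-m},|a|/b\}^{1/2}}{\Re\sqrt a}+\frac1{\sqrt b}\log_+\frac{bM^{1-m}}{|a|}.
\]
Every solution of~\eqref{snls} in $B(x_0,Cr)$, with $F=0$ and $|u|\le M$, vanishes at $x_0$. The same statement is false for the ball $B(x_0,r/C)$.
\end{thm}

\begin{thm}\label{thmB}
Let $0\le m<1$, let $b\in\C$ be arbitrary, and let $u\in H^1(\R^N)$ solve~\eqref{snls} in $\R^N$ with $F$ compactly supported. If $a\in\A$ then $\supp u$ is compact. If $a\notin\A$ then $\supp u$ is compact only if $u=0$ on every unbounded component of $\R^N\setminus\supp F$.
\end{thm}

\section{Notations and general versions of the main results}

We write $B_r=B(0,r)$, with the convention that a ball of nonpositive radius is empty, and $\log_+=\max\{\log,0\}$. Arguments are taken in $(-\pi,\pi]$, with $\arg0=0$, and $\sqrt z=|z|^{1/2}\e^{\vi\arg z/2}$. Thus
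\begin{gather}\label{sqrt}
2(\Re\sqrt z)^2=|z|+\Re z,\qquad \big|z+|z|\big|=2|z|^{1/2}\Re\sqrt z.
\end{gather}
The letters $c$ and $C$ denote positive constants, and $X\asymp Y$ means $cY\le X\le CY$. Throughout, $N\ge1$, $0\le m<1$, and $g(z)=|z|^{m-1}z$ with $g(0)=0$. We work where the source vanishes, and we allow a bounded complex potential $V$:
\begin{gather}\label{eq}
\Delta u=a\,g(u)+Vu.
\end{gather}

\begin{defi}
Let $\omega\subseteq\R^N$ be open and let $u\in H^1_\loc(\omega)$. We call $u$ a \emph{solution in $\omega$} if \eqref{eq} holds in the sense of distributions in $\omega$. We call $u$ a \emph{Dirichlet solution in $\omega$} if, for some open set $\Omega$, equation~\eqref{eq} holds in $\Omega\cap\omega$ and $\phi u\in H^1_0(\Omega\cap\omega)$ for every $\phi\in C^\infty_c(\omega)$.
\end{defi}

Every solution is a Dirichlet solution. If $u\in H^1_0(\Omega)$ solves~\eqref{snls}, its extension by zero is a Dirichlet solution outside $\supp F$, so both situations of~\cite[Theorem~2.1]{BD12} are covered. Solutions belong to $W^{2,p}_\loc\cap C^1$ for all $p<\infty$, by Lemma~\ref{lemsup} and elliptic regularity. For $m=0$, allowing $g(u)$ to take values in the unit disc on $\{u=0\}$, as in~\cite{BD25}, gives the same solutions, because $\Delta u=0$ almost everywhere on that set.

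\begin{defi}
Let $(a,b)\in\C^2$ and $M>0$. The \emph{penetration depth} $\vR(a,b,M)\in(0,\infty]$ is the supremum of the $\rho>0$ for which~\eqref{eq}, with $V=b$, has a solution in $B_\rho$ such that $|u|\le M$ and $u(0)\ne0$.
\end{defi}

In other words, $\vR$ is the least number such that any solution bounded by $M$ in any ball $B(x_0,\rho_0)$ vanishes in $B(x_0,\rho_0-\vR)$. We compare it with
\[
\vD(a,b,M)=\int_0^M\frac{ds}{s\,\Re\sqrt{as^{m-1}+b}}.
\]
The substitution $u(x)=\nu v(x/L)$ changes $(a,V,M)$ into $(L^2\nu^{m-1}a,L^2V,M/\nu)$ and divides both $\vR$ and $\vD$ by $L$. We refer to it as \emph{scaling}. For $a\in\A$, let
\[
\delta(a,b)=\min\left\{\cos\frac{\arg b}2,\ \frac{\cos\frac{\arg a-\arg b}2}{\cos\frac{\arg a}2}\right\}.
\]
Hypothesis~\eqref{ab} is equivalent to $a\in\A$, $|\arg b|<\pi$ and $|\arg a-\arg b|<\pi$, that is, to $a\in\A$ and $\delta(a,b)>0$. Our main result is the following.

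\begin{thm}\label{thmmain}
Let $0<\delta_0\le1$. There exists $C=C(N,m,\delta_0)$ such that, for all $(a,b)\in\A\times\C$ with $\delta(a,b)\ge\delta_0$ and all $M>0$,
\[
C^{-1}\vD(a,b,M)\le\vR(a,b,M)\le C\,\vD(a,b,M).
\]
\end{thm}

\begin{rmk}\label{rmkmain}
\begin{enumerate}
\item If $\Re b\ge0$ and $\Im a\Im b\ge0$, then $\delta(a,b)=\cos\frac{\arg b}2\ge2^{-1/2}$. In this range, which contains all $a\in\A$ and $b\ge0$, the constant depends only on $N$ and $m$. An explicit equivalent of $\vD$ is given in~\eqref{D0}, and Theorem~\ref{thmA} follows from it.
\item The dependence on $\delta_0$ cannot be removed. Take $a=\vi$, $b=\sigma-\vi$ and $M=2$, and let $\sigma\searrow0$. Then~\eqref{ab} holds, and $\vD$ stays bounded since $\Re\sqrt{a+bt}\ge(|1-t|/2)^{1/2}$. But the one-dimensional solution with $u(0)=1$, $u'(0)=0$ tends locally uniformly to the constant $1$, so that $\vR\to\infty$.
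\end{enumerate}
\end{rmk}

\section{Spatial localization property}

We first describe the depth for arbitrary coefficients.

\begin{thm}\label{thmall}
Let $(a,b)\in\C^2$ and $M>0$, and write $\vR=\vR(a,b,M)$.
\begin{enumerate}[$1)$]
\item $\vR<\infty$ if and only if $[a,a+bM^{1-m}]\subset\A$.
\item If $a\in\A$ and $|b|M^{1-m}\le\frac12|a|^{1/2}\Re\sqrt a$, then $\vR\asymp M^{\frac{1-m}2}/\Re\sqrt a$, with constants depending only on $N$ and $m$. The upper bound remains true if $b$ is replaced by a potential $V$, and $|b|$ by $\|V\|_{L^\infty}$.
\item If $[a,b]\subset\A$, then $\vR/\log M\to1/\Re\sqrt b$ as $M\to\infty$.
\item If $b<0$ and $a\notin\R$, then $cM^{1-m}\le\vR\le CM^{1-m}\log M$ for large $M$, with constants depending on $N,m,a,b$.
\end{enumerate}
\end{thm}

If $b\neq0$ and neither 3) nor 4) applies, then by 1) the depth is infinite for large $M$. The next result is stated in terms of the energy, like~\cite[Theorem~2.1]{BD12}, and holds up to the boundary. Let $k=2(1+m)+N(1-m)$.

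\begin{thm}\label{thmen}
Let $u$ be a Dirichlet solution in $B=B(x_0,\rho_0)$.
\begin{enumerate}[$1)$]
\item Assume $V=b$ and~\eqref{ab}, and let $\min\big\{\|\nabla u\|_{L^2(B)}^2,\|u\|_{L^{m+1}(B)}^{m+1}\big\}\le\vE$, where $\vE>0$. Then $u=0$ in $B(x_0,\rho_0-Cr(\vE))$, where $C=C(N,m,a,b)$ and
\[
r(\vE)=\vE^{\frac{1-m}k}\ \text{ if }b=0,\qquad r(\vE)=\log\big(1+\vE^{\frac{1-m}k}\big)\ \text{ if }b\ne0.
\]
This is optimal: for some $c=c(N,m,a,b)$ and every $\vE>0$, there is a solution in $B_{cr(\vE)}$ with $\|u\|_{L^{m+1}}^{m+1}\le\vE$ and $u(0)\ne0$.
\item Assume only $a\in\A$ and $V\in L^\infty(B)$. There exist $\vE_\star>0$ and $C$, depending on $N,m,a$ and $\|V\|_{L^\infty}$, such that if $\|u\|_{L^{m+1}(B)}^{m+1}\le\vE\le\vE_\star$ then $u=0$ in $B\big(x_0,\rho_0-C\vE^{\frac{1-m}k}\big)$.
\end{enumerate}
\end{thm}

\begin{rmk}
Let $\vE$ be equal to the minimum in 1). When the radius $\rho_{\max}$ of~\cite[Theorem~2.1]{BD12} is positive, its definition gives
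\[
\rho_0-\rho_{\max}\ge c\max\big\{\vE^{\frac{1-m}k},\vE^{\frac{1-m}{1+m}}\big\}.
\]
Hence Theorem~\ref{thmen} contains that result, up to the value of the constant. For large energies it replaces the exponent $\frac{1-m}{1+m}$ by $\frac{1-m}k$ if $b=0$, and the power by a logarithm if $b\ne0$.
\end{rmk}

Finally, the hypothesis $a\in\A$ is exactly what is needed for localization.

\begin{thm}\label{thmcomp}
Let $V$ be bounded.
\begin{enumerate}[$1)$]
\item If $a\in\A$, every Dirichlet solution in $\{|x|>R\}$ which belongs to $L^p$ for some $1\le p<\infty$ has bounded support.
\item If $a\notin\A$, a solution in a connected open set which vanishes on a nonempty open subset vanishes identically.
\end{enumerate}
\end{thm}

For real solutions, 2) is due to~\cite{SW,Rul}. We include a short proof for complex solutions and potentials. As in~\cite{Rul}, it keeps the sublinear term in the principal part of a Carleman estimate.

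\begin{rmk}
Two questions are left open. We do not know whether the logarithm in Theorem~\ref{thmall},~4) is needed. Also, the optimal dependence on $a$ is obtained for interior balls and in terms of the amplitude. We do not claim it for the constants of Theorem~\ref{thmen}.
\end{rmk}

\section{Proofs of the localization properties}

This section contains all the upper bounds. A \emph{cutoff} is a nonnegative Lipschitz function with compact support in the set under consideration.

We begin with the energy inequality of~\cite{BD12}, in a rotated form. Let $u$ be a Dirichlet solution, $\phi$ a cutoff and $\alpha\in\R$. Multiplying~\eqref{eq} by $\e^{-\vi\alpha}\phi\bar u$ and taking the real part, we get
\begin{gather}\label{en}
\int\phi\Big(\cos\alpha\,|\nabla u|^2+\Re(\e^{-\vi\alpha}a)|u|^{m+1}+\Re(\e^{-\vi\alpha}V)|u|^2\Big)\le\int|\nabla\phi|\,|u|\,|\nabla u|.
\end{gather}
With $\alpha=0$ and $\phi=\zeta^2$, this gives the usual Caccioppoli inequality.

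Next, let $h\ge0$ be locally integrable in $B_\rho$, and suppose that $\kappa\int\phi h\le\int|\nabla\phi|h+K\int\phi$ for all cutoffs, where $\kappa>0$ and $K\ge0$. Radial cutoffs show that $Y(r)=\int_{B_r}h$ satisfies $\kappa Y\le Y'+K|B_r|$ almost everywhere. Hence
\begin{gather}\label{decay}
Y(r)\le\e^{-\kappa(r'-r)}Y(r')+K\int_r^\infty\e^{-\kappa(s-r)}|B_s|\,ds,\qquad0<r<r'<\rho.
\end{gather}

\begin{lem}\label{lemsup}
Let $u$ be a Dirichlet solution in $B(x,r)$, let $r^2\|V\|_{L^\infty}\le\Lambda$ and let $1\le p<\infty$. Then, with $C=C(N,\Lambda)$,
\[
\|u\|_{L^\infty(B(x,r/2))}\le C\Big(r^{-N}\int_{B(x,r)}|u|^p\Big)^{1/p}+C(|a|r^2)^{\frac1{1-m}}.
\]
\end{lem}

\begin{vproof}{}
Multiply~\eqref{eq} by $\phi\bar u(|u|^2+\eta^2)^{-1/2}$, take the real part and let $\eta\to0$. We obtain Kato's inequality $-\Delta|u|\le|a||u|^m+|V||u|$, weakly in the whole ball. Let $\nu=(|a|r^2)^{\frac1{1-m}}$. Since $|a|s^m\le r^{-2}(s+\nu)$ for $s\ge0$, the function $v=|u|+\nu$ satisfies $-\Delta v\le(1+\Lambda)r^{-2}v$. The local maximum principle~\cite[Theorem~4.1]{HL} gives $\sup_{B(x,r/2)}v\le Cr^{-N}\int_{B(x,r)}v$, and we conclude by H\"older's inequality.
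\end{vproof}

\begin{lem}\label{lembdd}
Let $u$ be a Dirichlet solution in $B(x_0,\rho_0)$ with $|u|\le M$. Assume that $|a|+\|V\|_{L^\infty}M^{1-m}\le\Lambda$ and that $\Re\big(\e^{-\vi\alpha}(a+V|u|^{1-m})\big)\ge\mu>0$ almost everywhere, for some $|\alpha|<\pi/2$. Then $u=0$ in $B(x_0,\rho_0-r)$, where
\[
r=C(N,m)\frac{M^{\frac{1-m}2}}{\sqrt{\mu\cos\alpha}}\log\frac{2\Lambda}{\mu\cos\alpha}.
\]
\end{lem}

\begin{vproof}{}
It suffices to prove that $|u|\le M/2$ in such a ball. Indeed, we may then repeat the argument with $M/2,M/4,\dots$, and $\sum_j2^{-j(1-m)/2}<\infty$.

By scaling, let $M=\Lambda=1$. Set $\kappa=\sqrt{\mu\cos\alpha}\le1$ and $h=\cos\alpha\,|\nabla u|^2+\mu|u|^2$. Since $2\kappa|u||\nabla u|\le h$ and $|u|^2\le|u|^{m+1}$, \eqref{en} gives $2\kappa\int\phi h\le\int|\nabla\phi|h$. Let $B(x,r)\subset B(x_0,\rho_0)$, where $r=K\kappa^{-1}\log(2/\kappa^2)$ and $K$ is large. Caccioppoli's inequality gives $\int_{B(x,r-1)}h\le Cr^N$. By~\eqref{decay} and $\mu\ge\kappa^2$,
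\[
\int_{B(x,1)}|u|^2\le C\kappa^{-2}r^N\e^{-2\kappa r}.
\]
The right-hand side tends to $0$ as $K\to\infty$, uniformly in $\kappa\in(0,1]$. Lemma~\ref{lemsup}, applied with a small fixed radius, yields $|u|\le1/2$ near $x$ if $K=K(N,m)$ is large enough.
\end{vproof}

\begin{lem}\label{lemlarge}
Let $V=b$, $|a|=|b|=1$, $\kappa=\Re\sqrt b\ge\delta_0>0$ and $0<\gamma<1$. Let $u$ be a Dirichlet solution in $B(x_0,\rho_0)$ with $|u|\le M$, where $M\ge1$. Then $|u|\le C(N,m,\delta_0,\gamma)$ in $B(x_0,\rho_0-r)$, where $r=2+(\gamma\kappa)^{-1}\log M$.
\end{lem}

\begin{vproof}{}
Let $h=|\nabla u|^2+|u|^2$. We use~\eqref{en} with $\alpha=\frac12\arg b$, and Young's inequality $2|u|^{m+1}\le(1-\gamma)\kappa|u|^2+C$. This gives $(1+\gamma)\kappa\int\phi h\le\int|\nabla\phi|h+C\int\phi$. If $B(x,r)\subset B(x_0,\rho_0)$, Caccioppoli's inequality gives $\int_{B(x,r-1)}h\le Cr^NM^2=Cr^N\e^{2\gamma\kappa(r-2)}$. By~\eqref{decay},
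\[
\int_{B(x,1)}h\le Cr^N\e^{-(1-\gamma)\kappa(r-2)}+C\le C,
\]
and Lemma~\ref{lemsup} ends the proof.
\end{vproof}

The next lemma chooses the angle in~\eqref{en} and evaluates $\vD$. When $|a|=1$ and $\delta(a,b)\ge\delta_0$, we set
\begin{gather}\label{not}
\eps=\Re\sqrt a,\quad\eta=\big|b-|b|\big|+\eps|b|,\quad T=M^{1-m},\quad T_0=\frac\eps\eta,\quad T_1=\frac2{\delta_0^2|b|},
\end{gather}
with $T_0=T_1=\infty$ if $b=0$. Note that $|a+1|=2\eps$, and that $\frac\eps{3|b|}\le T_0\le\frac1{|b|}<T_1$ if $b\neq0$.

\begin{lem}\label{lemang}
Let $a\in\A$, $|a|=1$ and $\delta(a,b)\ge\delta_0>0$. There exists $|\alpha|<\pi/2$ such that
\begin{gather}\label{ang}
\cos\alpha\ge c\eps,\qquad\Re(\e^{-\vi\alpha}a)\ge c\eps,\qquad\Re(\e^{-\vi\alpha}b)\ge c\eta.
\end{gather}
Moreover,
\begin{gather}\label{D0}
\vD(a,b,M)\asymp\frac{\min\{T,T_0\}^{1/2}}\eps+\frac1{|b|^{1/2}}\log_+\frac T{T_1},
\end{gather}
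the last term being absent if $b=0$. The constants depend only on $m$ and $\delta_0$.
\end{lem}

\begin{vproof}{}
Let $\theta=\arg a$ and $\psi=\arg b$, and let $\alpha$ be the midpoint of the smallest interval containing $0,\theta,\psi$. The length of this interval is $\max\{|\theta|,|\psi|,|\theta-\psi|\}$. Hence $\cos\alpha$, $\cos(\theta-\alpha)$ and $\cos(\psi-\alpha)$ are all at least $\delta_0\eps$. For $|\varphi|\le\pi$,
\begin{gather}\label{cos}
\cos\alpha+\cos(\varphi-\alpha)=2\cos\tfrac\varphi2\cos\big(\alpha-\tfrac\varphi2\big)\le2\cos\tfrac\varphi2.
\end{gather}
Taking $\varphi=\theta$ gives $\cos\alpha\le2\eps$. Therefore
\[
|\sin\psi|\le\cos\alpha+\cos(\psi-\alpha)\le(1+2/\delta_0)\cos(\psi-\alpha).
\]
Since $\big|b-|b|\big|=2|b||\sin\frac\psi2|\le|b||\sin\psi|/\delta_0$, we obtain~\eqref{ang}.

Now write $(1-m)\vD=\int_0^T\big(\sqrt t\,\Re\sqrt z\big)^{-1}dt$, where $z=a+bt$.
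\begin{itemize}
\item For $t\le T_1$ we have $|z|\le C$, and $\Re(\e^{-\vi\alpha}z)\le2|z|^{1/2}\Re\sqrt z$ by~\eqref{cos}. So \eqref{ang} gives $\Re\sqrt z\ge c\eps(1+t/T_0)$.
\item For $t\le T_0/2$ we have $|z|\ge1/2$, and $z$ lies within $3\eps$ of the negative number $-1+|b|t$. So $\big|z+|z|\big|\le6\eps$, and $\Re\sqrt z\le C\eps$ by~\eqref{sqrt}.
\item For $t\ge T_1$, \eqref{sqrt} gives $|(\Re\sqrt z)^2-(\Re\sqrt{bt})^2|\le1\le\delta_0^2|b|t/2$. So $\Re\sqrt z\asymp(|b|t)^{1/2}$.
\end{itemize}
Integration of these three estimates gives~\eqref{D0}.
\end{vproof}

We now construct the multiplier.

\begin{lem}\label{lemconv}
Let $E\subset\R^N$ be bounded and nonempty, let $\ell>0$ and let $G=\{x;\dist(x,E)<2\ell\}$. There exists a convex function $w\in C^\infty(\R^N)$ such that, with $C=C(N)$,
\[
0\le\Delta w\le1,\qquad\Delta w=1\text{ on }E,\qquad|\nabla w|\le C|G|^{1/N},\qquad|\nabla\Delta w|\le C/\ell.
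\]
\end{lem}

\begin{vproof}{}
Choose $\varrho$ with $|B_\varrho|=|G|$. By Brenier's theorem~\cite{Bre}, there is a convex $\varrho$-Lipschitz function $w_0$ on $\R^N$ whose gradient carries Lebesgue measure on $G$ to Lebesgue measure on $B_\varrho$. Its Alexandrov Hessian has determinant $1$ almost everywhere in $G$ (McCann~\cite[Theorem~4.4]{McC}). By convexity and the arithmetic-geometric mean inequality, $\Delta w_0\ge\mathbf 1_G$ in the sense of measures.

Let $\vM v(x)$ be the mean of $v$ over the sphere of center $x$ and radius $\ell$, and let $\tau=\ell^2/(2N)$. By Green's formula,
\[
\vM v-v=\tau\,\Delta(\Psi*v),
\]
where the probability density $\Psi$ is the normalized Green function of $B_\ell$ with pole at $0$. In particular, $\vM w_0-w_0\ge\tau$ on $E'=\{x;\dist(x,E)\le\ell\}$. Define
\[
w_{n+1}=\max\{w_n,\ \vM w_n-\tau\}.
\]
These functions are convex and $\varrho$-Lipschitz, and they increase with $n$. For a large constant $K$, the paraboloid $q=K+|x|^2/(2N)$ lies above $w_0$. Since $\vM q-\tau=q$, it lies above every $w_n$. Thus $w_n$ converges locally uniformly to a convex $\varrho$-Lipschitz function $w_\infty$, and $0\le\vM w_\infty-w_\infty\le\tau$. Furthermore,
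\[
\vM w_{n+1}-w_{n+1}\ge\vM w_n-w_{n+1}=\min\{\vM w_n-w_n,\tau\},
\]
so that $\vM w_\infty-w_\infty=\tau$ on $E'$. Hence $\Delta(\Psi*w_\infty)$ takes its values in $[0,1]$ and equals $1$ on $E'$. We take for $w$ the convolution of $\Psi*w_\infty$ with a standard mollifier supported in $B_\ell$.
\end{vproof}

The following proposition is the core of the paper. The point is that $R$ does not depend on $\eps$.

\begin{prop}\label{key}
For every $\Lambda\ge1$, there exists $R=R(N,m,\Lambda)$ with the following property. Let $0<\eps\le1$, $|a|=1$, $|a+1|\le2\eps$, $0\le\beta\le1$ and $\|V-\beta\|_{L^\infty}\le\Lambda\eps$. Let $u\in H^1_\loc(B_R)$ solve $\eps^2\Delta u=a\,g(u)+Vu$ in $B_R$, and set
\[
h=\eps^2|\nabla u|^2+|u|^{m+1}+|u|^2.
\]
Assume that $\eps|u|^{1-m}\le\Lambda$ and that, for every cutoff $\phi$,
\begin{gather}\label{hyp}
\int\phi h\le\Lambda\int|\nabla\phi|\,\eps|u||\nabla u|.
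\end{gather}
Then $|u(0)|\le1/2$.
\end{prop}

\begin{vproof}{}
Constants depend only on $N,m,\Lambda$. Let $R>6$ and $Y(r)=\int_{B_r}h$. Lemma~\ref{lemsup}, applied with $p=2$ and with radius a small multiple of $\eps\lambda$, shows that for $0<\lambda\le1$ and $x\in B_2$,
\begin{gather}\label{pt}
|u(x)|\ge\lambda\quad\Longrightarrow\quad\int_{B(x,\eps)}h\ge c\lambda^{N+2}\eps^N.
\end{gather}
We therefore have to show that $\eps^{-N}Y(1)$ is small. We proceed in 4 steps.

\step1 \emph{For any $t_0>0$, there is $R=R(N,m,\Lambda,t_0)$ such that $Y(2)\le t_0$.}

Let $x\in B_{R-3}$, and let $\zeta\in C_c^\infty(B(x,2);[0,1])$ be equal to $1$ on $B(x,1)$. Set $n=8/(1-m)$ and $X=\int\zeta^nh$. By~\eqref{hyp} and the Cauchy--Schwarz inequality, $X\le C\int\zeta^{n-2}\eps^2|\nabla u|^2$. We multiply the equation by $\zeta^{n-2}\bar u$, and use $\Re V\ge-\Lambda\eps$ and $\eps|u|^2\le\Lambda|u|^{m+1}$:
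\[
\int\zeta^{n-2}\eps^2|\nabla u|^2\le\int\zeta^{n-2}\big(|u|^{m+1}+\Lambda\eps|u|^2\big)+\frac{\eps^2}2\int|u|^2\Delta(\zeta^{n-2})\le C\int\zeta^{n-4}|u|^{m+1}.
\]
Since $n-4=n\frac{m+1}2$, H\"older's inequality gives $X\le CX^{\frac{m+1}2}$, that is, $X\le C$. Hence $Y(R-3)\le CR^N$. As $2\eps|u||\nabla u|\le h$, \eqref{hyp} and~\eqref{decay} give $Y(2)\le CR^N\e^{-2R/\Lambda}$.

\step2 \emph{If $w$ is smooth and convex, $\Delta w\le1$, and $\zeta\in C^\infty_c(B_R;[0,1])$, then}
\begin{multline}\label{mor}
\int\zeta\,\Delta w\;\eps^2|\nabla u|^2\le C\|\nabla w\|_{L^\infty}\int\big(\zeta h^{1/2}+(\zeta+|\nabla\zeta|)h\big)\\
+C\eps\int\big(\zeta+|\nabla\zeta|+\zeta|\nabla\Delta w|\big)h.
\end{multline}

Let $f=\eps^2\Delta u+g(u)-\beta u=(a+1)g(u)+(V-\beta)u$, so that $|f|\le C\eps(|u|^m+|u|)$. Define the stress tensor
\[
\Sigma=\eps^2\Re(\nabla u\otimes\nabla\bar u)+P\,I,\qquad P=\frac{|u|^{m+1}}{m+1}-\frac\beta2|u|^2-\frac{\eps^2}2|\nabla u|^2.
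\]
Then $\Sigma\in W^{1,1}_\loc$, $|\Sigma|\le Ch$ and $\dv\Sigma=\Re(f\nabla\bar u)$. Since $|u|^m\le1+|u|$, we have $|\dv\Sigma|\le C(h^{1/2}+h)$. The field $J=\eps^2\Re(\bar u\nabla u)$ satisfies $|J|\le\eps h$ and
\[
\dv J=\eps^2|\nabla u|^2-|u|^{m+1}+\beta|u|^2+\Re(f\bar u).
\]
Let $c_1=\frac12\big(\frac1{m+1}-\frac12\big)$, which is positive because $m<1$, and let $\vartheta=\frac12+c_1$. Then
\[
P+\vartheta\dv J=c_1\big(\eps^2|\nabla u|^2+|u|^{m+1}+\beta|u|^2\big)+\vartheta\Re(f\bar u)\ge c_1\eps^2|\nabla u|^2-C\eps h.
\]
By the convexity of $w$, we have $\Sigma:D^2w\ge P\Delta w$. It follows that
\[
c_1\int\zeta\,\Delta w\;\eps^2|\nabla u|^2\le\int\zeta\,\Sigma:D^2w+\vartheta\int\zeta\,\Delta w\dv J+C\eps\int\zeta h.
\]
The first two terms on the right are equal to $-\int\dv(\zeta\Sigma)\cdot\nabla w-\vartheta\int J\cdot\nabla(\zeta\Delta w)$. Hence~\eqref{mor}.

\step3 \emph{There exist $\kappa>0$ and $t_1>0$ such that, if $1\le\rho\le2$, $\eps^{N+1}\le t\le t_1$ and $Y(\rho)\le t$, then $Y(\rho-2t^\kappa)\le t/2$.}

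Define $\lambda$ by $t=\lambda^{2(N+1)(N+2)}$, and set
\[
r_0=t^{\frac1{N+2}}=\lambda^{2N+2},\qquad\ell=\eps/\lambda,\qquad s=\lambda^{\frac{1-m}4}.
\]
Thus $s=t^\kappa$ for some $\kappa=\kappa(N,m)>0$. We have $\eps\le\lambda^{2N+4}$. So, for $t_1$ small, $\eps\le\ell\le r_0\le s/20$ and $s<1/2$. Let $E=\{x\in B_{\rho-s};\ |u(x)|>\lambda\}$. We claim that
\begin{gather}\label{nonconc}
\int_E\eps^2|\nabla u|^2\le C\lambda t.
\end{gather}

Let $x\in E$. By~\eqref{pt}, for $t_1$ small,
\[
\int_{B(x,\ell)}h\ge c\lambda^{N+2}\eps^N\ge\lambda^{3N+6}\eps^N\ge\ell^{N+2}.
\]
Let $r(x)$ be the largest $r\in[\ell,r_0]$ such that $\int_{B(x,r)}h\ge r^{N+2}$. Then $B(x,10r(x))\subset B_\rho$ and
\begin{gather}\label{stop}
\int_{B(x,10r(x))}h\le(10r(x))^{N+2}.
\end{gather}
This follows from maximality if $10r(x)\le r_0$, and from $Y(\rho)\le r_0^{N+2}$ otherwise. By Vitali's lemma, there are disjoint balls $B(x_i,r_i)$, with $x_i\in E$ and $r_i=r(x_i)$, such that the sets $E_i=E\cap B(x_i,5r_i)$ cover $E$. Since the balls are disjoint, $\sum_ir_i^{N+2}\le t$.

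Fix $i$, and choose a maximal $2\eps$-separated subset of $E_i$. The balls of radius $\eps$ centered at its points are disjoint and lie in $B(x_i,10r_i)$. By~\eqref{pt} and~\eqref{stop}, there are at most $Cr_i^{N+2}\lambda^{-N-2}\eps^{-N}$ of them. The concentric balls of radius $4\ell$ cover the $2\ell$-neighborhood $G_i$ of $E_i$. Consequently,
\[
|G_i|\le Cr_i^{N+2}\lambda^{-2N-2}\le Cr_i^Nr_0^2\lambda^{-2N-2}\le C(\lambda r_i)^N.
\]
Let $w$ be given by Lemma~\ref{lemconv} for $E_i$ and $\ell$, so that $|\nabla w|\le C\lambda r_i$. Let $\zeta\in C_c^\infty(B(x_i,10r_i);[0,1])$ be equal to $1$ on $B(x_i,5r_i)$, with $|\nabla\zeta|\le C/r_i\le C/\ell$. By~\eqref{stop} and the Cauchy--Schwarz inequality, the first integral on the right of~\eqref{mor} is at most $Cr_i^{N+1}$. The second one is at most $Cr_i^{N+2}/\ell$. Since $\eps/\ell=\lambda$, we obtain
\[
\int_{E_i}\eps^2|\nabla u|^2\le C\lambda r_i^{N+2}.
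\]
Summing over $i$ gives~\eqref{nonconc}.

On $B_{\rho-s}\setminus E$, we have $\eps|u||\nabla u|\le\lambda^{\frac{1-m}2}h=s^2h$. On $E$, we use~\eqref{nonconc} and $\int_E|u|^2\le t$. This yields
\[
\int_{B_{\rho-s}}\eps|u||\nabla u|\le s^2t+C\lambda^{1/2}t\le Cs^2t.
\]
We apply~\eqref{hyp} with $\phi=1$ on $B_{\rho-2s}$, $\phi=0$ outside $B_{\rho-s}$ and $|\nabla\phi|\le1/s$. We get $Y(\rho-2s)\le Cst$, which is at most $t/2$ if $t_1$ is small.

\step4 \emph{Conclusion.}

Let $t_0\le t_1$ be so small that $2\sum_{j\ge0}(2^{-j}t_0)^\kappa\le1$, and let $R$ be given by Step~1. Starting from $\rho=2$, we apply Step~3 with $t=2^{-j}t_0$, for $j=0,1,\dots$, as long as $t\ge\eps^{N+1}$. We arrive at
\[
Y(1)\le\min\{t_0,\eps^{N+1}\}\le t_0^{\frac1{N+1}}\eps^N.
\]
If $t_0=t_0(N,m,\Lambda)$ is small enough, \eqref{pt} with $\lambda=1/2$ shows that $|u(0)|<1/2$.
\end{vproof}

\begin{vproof}{ of the upper bound in Theorem~\ref{thmmain}}
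By scaling, let $|a|=1$, and use the notation~\eqref{not}. Let $u$ be a solution in $B(x_0,\rho_0)$ with $|u|\le M$.

\step1 \emph{Reduction to the case $|b|T\le C$.}

Suppose that $T>T_1$. By scaling and Lemma~\ref{lemlarge} with $\gamma=1/2$, we have $|u|^{1-m}\le C/|b|$ in $B(x_0,\rho_0-r)$, where $r=C|b|^{-1/2}\big(1+\log(T/T_1)\big)$. Since $|b|^{-1}\le3T_0/\eps^2$, \eqref{D0} shows that $r\le C\vD$. We may therefore replace $T$ by $\min\{T,C/|b|\}$, and $\rho_0$ by $\rho_0-r$.

\step2 \emph{The case $|b|T\le C$.}

Let $S=\min\{T,T_0\}$ and, for $x\in B(x_0,\rho_0)$, set
\[
v(y)=S^{-\frac1{1-m}}u\big(x+\eps^{-1}S^{1/2}y\big).
\]
Then $\eps^2\Delta v=a\,g(v)+bSv$. With $\beta=|b|S$, we have
\[
0\le\beta\le1,\qquad|bS-\beta|\le\eta S\le\eps,\qquad\eps|v|^{1-m}\le\eps T/S\le\max\{1,3|b|T\}\le C.
\]
We write~\eqref{en} for $v$ with the angle of Lemma~\ref{lemang}. After multiplication by $\eps$, it gives
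\[
c\int\phi\Big(\eps^2|\nabla v|^2+|v|^{m+1}+\frac S{T_0}|v|^2\Big)\le\int|\nabla\phi|\,\eps|v||\nabla v|.
\]
Either $S=T_0$, or $|v|\le1$ and then $|v|^2\le|v|^{m+1}$. In both cases~\eqref{hyp} holds, with $\Lambda=\Lambda(N,m,\delta_0)$. By Proposition~\ref{key},
\[
|u|\le\tfrac12S^{\frac1{1-m}}\quad\text{in }B\big(x_0,\rho_0-R\,\eps^{-1}S^{1/2}\big).
\]
We repeat this argument with $T$ replaced by $2^{-j(1-m)}S$, for $j=1,2,\dots$. The losses in the radius form a geometric series, so $u=0$ in $B(x_0,\rho_0-C\eps^{-1}S^{1/2})$. By~\eqref{D0}, $\eps^{-1}S^{1/2}\le C\vD$.
\end{vproof}

\begin{vproof}{ of the upper bounds in Theorem~\ref{thmall}}
1) If the compact convex set $[a,a+bM^{1-m}]$ misses the closed convex cone $(-\infty,0]$, they can be strictly separated. So $\Re(\e^{-\vi\alpha}z)\ge\mu>0$ on the segment, for some $\alpha$ with $\cos\alpha\ge0$. After a small change of $\alpha$ and $\mu$, we may assume $|\alpha|<\pi/2$. Lemma~\ref{lembdd} then gives $\vR<\infty$.

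2) Let $|a|=1$, so that $\|V\|_{L^\infty}T\le\eps/2$. We repeat Step~2 of the preceding proof with $S=T$, $\beta=0$ and $\alpha=\frac12\arg a$. Now $|v|\le1$ and $\cos\alpha=\Re(\e^{-\vi\alpha}a)=\eps$. Hence the potential term in~\eqref{en} is absorbed, and~\eqref{hyp} holds with an absolute constant.

3) By scaling, let $|a|=|b|=1$. Lemma~\ref{lemlarge} and 1) give $\vR\le(\gamma\Re\sqrt b)^{-1}\log M+C(\gamma)$ for $M\geq1$ and every $\gamma\in(0,1)$.

4) Let $\Lambda=|a|+|b|M^{1-m}$. Choose $\alpha$ with the sign of $\Im a$ and with $\cos\alpha=|\Im a|/(4\Lambda)$. Lemma~\ref{lembdd} applies with $\mu=|\Im a|/2$, and gives $\vR\le CM^{\frac{1-m}2}\Lambda^{1/2}\log\Lambda$ for large $M$.
\end{vproof}

\begin{vproof}{ of the upper bounds in Theorem~\ref{thmen}}
1) By scaling, let $|a|=1$, and let $\alpha$ be given by Lemma~\ref{lemang}. Constants may now depend on $a$ and $b$. Let $\varrho=(K\vE)^{\frac{1-m}k}$, where $K\ge1$ is large. For $B(x,2\varrho)\subset B$, set
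\[
v(y)=\varrho^{-\frac2{1-m}}u(x+\varrho y),\qquad X=\|v\|_{L^{m+1}(B_1)}.
\]
The function $v$ is a Dirichlet solution in $B_2$ with coefficients $(a,\varrho^2b)$. By the definition of $k$, either $X^{m+1}\le1/K$ or $\|\nabla v\|_{L^2(B_2)}^2\le1/K$. In the second case, \eqref{en}, \eqref{ang} and Poincar\'e's inequality give
\[
X^{m+1}\le CK^{-1/2}\|v\|_{L^2(B_2)}\le CK^{-1/2}(1+X)\le\tfrac12(1+X),
\]
once $K$ is fixed large enough. So $X\le1$ in both cases.

If $b=0$ or $\varrho\le1$, Lemma~\ref{lemsup} yields $|u|\le C\varrho^{\frac2{1-m}}$ in $B(x_0,\rho_0-2\varrho)$. By~\eqref{ang} and Lemma~\ref{lembdd}, $u=0$ in $B(x_0,\rho_0-C\varrho)$, and here $\varrho\le Cr(\vE)$.

Let now $b\ne0$ and $\varrho>1$, and let $B(x,2)\subset B$. Inequality~\eqref{en} with $\phi=\zeta^2$ gives $\|u\|_{L^2(B(x,1))}\le C\|\nabla u\|_{L^2(B)}$. Applying Lemma~\ref{lemsup} with $p=2$ or $p=m+1$, we get $|u|\le C(1+\vE)$ in $B(x_0,\rho_0-2)$. By Lemmas~\ref{lemlarge} and~\ref{lembdd}, $u=0$ in $B(x_0,\rho_0-C\log(2+\vE))$. Finally, $\log(2+\vE)\le Cr(\vE)$ since $\vE>1/K$.

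2) Let $\varrho=\vE^{\frac{1-m}k}\le1$. Lemma~\ref{lemsup} gives $|u|\le C\varrho^{\frac2{1-m}}$ in $B(x_0,\rho_0-\varrho)$. If $\vE_\star$ is small, Lemma~\ref{lembdd} applies there with $\alpha=\frac12\arg a$ and $\mu=\frac12|a|\cos\alpha$.
\end{vproof}

\begin{vproof}{ of Theorem~\ref{thmcomp}, 1)}
By Lemma~\ref{lemsup}, $\limsup_{|x|\to\infty}|u(x)|\le Cr^{\frac2{1-m}}$ for every $r\in(0,1)$. So $u$ tends to $0$ at infinity. Lemma~\ref{lembdd}, with $\alpha=\frac12\arg a$ and $\mu=\frac12|a|\cos\alpha$, then shows that $u=0$ in $B(x,1)$ for all large $|x|$.
\end{vproof}

\section{Proofs of the optimality results}

For any $u_0>0$, the problem
\begin{gather}\label{ode}
u''=a\,g(u)+bu,\qquad u(0)=u_0,\qquad u'(0)=0,
\end{gather}
has an even solution in $W^{2,\infty}_\loc(\R)$. For $m>0$, this follows from Peano's theorem and the linear growth of the right-hand side. For $m=0$, we replace $g(z)$ by $z/(|z|+\frac1n)$ and pass to a $C^1_\loc$ limit. The limit solves the equation on $\{u\ne0\}$, and almost everywhere on $\{u=0\}$, where $u''=0$. We regard these functions as solutions in $\R^N$ depending on one variable.

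\begin{lem}\label{lemlow}
Let $M>0$, $T=M^{1-m}$ and $\vR=\vR(a,b,M)$.
\begin{enumerate}[$1)$]
\item Let $|a|=1$ and $\eps=\Re\sqrt a>0$. If $\beta T\le\frac12$ and $|b-\beta|T\le\eps$ for some $\beta\ge0$, then $\vR\ge T^{1/2}/(9\eps)$.
\item Let $|a|=|b|=1$ and $\rho\geq0$. If $(1+\rho)^{\frac1{1-m}}\e^{\rho\Re\sqrt b}\le M$, then $\vR\ge\rho$.
\item If $a+bt\notin\A$ for some $t\in[0,T]$, then $\vR=\infty$.
\end{enumerate}
\end{lem}

\begin{vproof}{}
1) By scaling, let $M=1$. Take $u_0=1/16$ and
\[
H=\frac12|u'|^2+\frac{|u|^{m+1}}{m+1}-\frac\beta2|u|^2.
\]
As long as $|u|\le1$, we have $H\ge\frac12|u'|^2+\frac14|u|^{m+1}$ and
\[
H'=\Re\Big(\big((a+1)g(u)+(b-\beta)u\big)\bar u'\Big)\le3\eps\sqrt{2H}.
\]
Now $\sqrt{H(0)}\le1/4$, whereas $\sqrt H\ge1/2$ at the first point $x>0$ where $|u|=1$, if there is one. So $x\ge\sqrt2/(12\eps)\ge1/(9\eps)$.

2) Take $u_0=1$. Let $\kappa=\Re\sqrt b$, $z_\pm=u'\pm\sqrt b\,u$ and $Z=\frac12(|z_+|+|z_-|)$. Then $|u|\le Z$, $Z(0)=1$ and $z_\pm'=\pm\sqrt b\,z_\pm+a\,g(u)$. Hence $Z'\le\kappa Z+Z^m$. Comparison with the corresponding differential equation gives $Z(x)^{1-m}\le(1+x)\e^{(1-m)\kappa x}$ for $x\ge0$.

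3) If $t>0$, the plane wave $t^{\frac1{1-m}}\e^{\vi\xi x_1}$, with $\xi^2=-(a+bt)/t$, is a solution in $\R^N$ bounded by $M$. If $t=0$, then $a\le0$. In this case $H=\frac12|u'|^2+\frac12|u|^2+\frac{|a|}{m+1}|u|^{m+1}$ satisfies $H'\le(1+|b|)H$ along~\eqref{ode}. So $|u|\le M$ on any given bounded interval if $u_0$ is small enough.
\end{vproof}

\begin{vproof}{ of the lower bounds in Theorems~\ref{thmmain}, \ref{thmall} and~\ref{thmen}}
We begin with Theorem~\ref{thmmain}, and take $|a|=1$. The depth is nondecreasing in $M$. Lemma~\ref{lemlow},~1), with $\beta=|b|$ and with $\frac12\min\{T,T_0\}$ in place of $T$, gives $\vR\ge c\eps^{-1}\min\{T,T_0\}^{1/2}$. If $b\ne0$, scaling and Lemma~\ref{lemlow},~2) give $\vR\ge c|b|^{-1/2}\log_+(|b|T)$. By~\eqref{D0}, $\vR\ge c\vD$.

In Theorem~\ref{thmall}, the necessity in 1) is Lemma~\ref{lemlow},~3). The lower bound in 2) is Lemma~\ref{lemlow},~1) with $\beta=0$. Those in 3) and 4) follow from Lemma~\ref{lemlow},~2) after scaling, with $\Re\sqrt b=0$ in the latter case.

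We turn to Theorem~\ref{thmen}. If $b=0$, or if $M$ is bounded, we have just obtained a solution in $B_\rho$, where $\rho=cM^{\frac{1-m}2}$, with $|u|\le M$ and $u(0)\ne0$. It satisfies $\|u\|_{L^{m+1}}^{m+1}\le C\rho^NM^{m+1}\le CM^{k/2}$, and we choose $M=c\vE^{2/k}$. If $b\ne0$ and $\vE$ is large, we take $M=\vE^{1/4}$ and $\rho=c\log M$ instead. Then $\|u\|_{L^{m+1}}^{m+1}\le C\rho^NM^2\le\vE$.
\end{vproof}

\begin{vproof}{ of Theorem~\ref{thmcomp}, 2)}
By translation and connectedness, it suffices to prove that a solution defined near $\overline{B_\rho}$, which vanishes near $0$, vanishes in $B_\rho$. For $\tau$ large, $t\le t_1=\log\rho$ and $\sigma\in\mathbb S^{N-1}$, set $v(t,\sigma)=\e^{-\tau t}u(\e^t\sigma)$. Since $a=-|a|$,
\[
v_{tt}+(2\tau+N-2)v_t+\tau(\tau+N-2)v+\Delta_\sigma v+|a|\e^{\nu t}g(v)=\e^{2t}Vv,
\]
where $\nu=2-(1-m)\tau<0$. We multiply by $\bar v_t$, take the real part and integrate over $(-\infty,t_1)\times\mathbb S^{N-1}$. Below, $\|\cdot\|$ is the $L^2$ norm on this cylinder, and $C$ does not depend on $\tau$.

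The contribution of the nonlinear term is nonnegative, because $\nu<0$. The only negative boundary term on the left is $-\frac12\int|\nabla_\sigma v(t_1)|^2d\sigma$, which is at least $-C\rho^{-2\tau}$. Therefore
\[
\tau\|v_t\|^2\le C\rho^{-2\tau}+C\|\e^{2t}v\|\,\|v_t\|.
\]
On the other hand, integrating $\partial_t(\e^{4t}|v|^2)$ gives
\[
\|\e^{2t}v\|^2\le C\rho^{-2\tau}+C\|v_t\|^2.
\]
For large $\tau$, these two estimates imply $\rho^{2\tau}\|\e^{2t}v\|^2\le C$, that is,
\[
\int_{B_\rho}|x|^{4-N}\Big(\frac\rho{|x|}\Big)^{2\tau}|u|^2\,dx\le C.
\]
Letting $\tau\to\infty$, we conclude that $u=0$ in $B_\rho$.
\end{vproof}

\end{document}
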